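# Semisimple and multiplicity free tensor products for SL₃ and Sp₄: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Mancini proved that L(λ)⊗L(μ) is semisimple when μ is reflection small with respect to λ. They also classified the semisimple and the multiplicity free tensor products of simple modules for SL₃ and Sp₄. We give short proofs of all these theorems, and we correct one entry of the Sp₄ tables in characteristic 3.

## 1. Results

Let G be a simply connected simple algebraic group over an algebraically closed field of characteristic p>0. Let W be its Weyl group, W_p its affine Weyl group with the dot action, and ε the sign character. We write L(ν), Δ(ν), ∇(ν) and χ(ν) for the simple module, Weyl module, induced module and Weyl character. Throughout,

$$V=L(\lambda)\otimes L(\mu),\qquad \sigma=\lambda+\mu .$$

We call ν a *factor* if [V:L(ν)]>0. We abbreviate "multiplicity free" to MF.

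Each wall of an alcove C is the zero set of a unique affine root φ(ξ)=(ξ+ρ,β^∨)+pn that is positive on C. The wall is *lower* if β>0 and *upper* if β<0. The reflections in the lower walls generate a finite group W_C. Let λ lie in the upper closure Ĉ. Then μ is *small for λ* ("reflection small" in [GM]) if φ(λ+wμ)≥0 for all w∈W and all upper walls φ of C.

**Theorem 1.** *Let λ, μ be dominant, with λ∈Ĉ and μ small for λ. Then V is semisimple, all its factors lie in Ĉ, and for ν∈Ĉ,*

$$[V:L(\nu)]=\sum_{u\in W_C}\varepsilon(u)\dim L(\mu)_{u\cdot\nu-\lambda}.$$

In rank two write [a,b]=aϖ₁+bϖ₂. In the next two theorems, λ=[a,b] and μ=[a′,b′] are nonzero and p-restricted.

**Theorem 2.** *Let G=SL₃. Then V is semisimple if and only if, up to interchanging λ and μ and dualizing both, μ is small for λ or one of the following holds:*

1. *b=b′=0 and a+a′=p−1;*
2. *a+b=p−1, a<b and μ=[a+1,0].*

*In these two cases V is MF. If μ is small for λ, then V is MF if and only if aba′b′=0 or a+b=p−1.*

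For Sp₄, let α₁ be the long simple root, and put x=a+b+2 and y=a+1. The four restricted alcoves are as follows. The last column defines an integer k.

| alcove | inequalities | μ is small for λ iff | k |
|---|---|---|---|
| C₀ | x+y<p | x+y+2a′+b′≤p | |
| C₁ | x<p<x+y | x+a′+b′≤p | min(x−y, x+y−p)−1 |
| C₂ | x>p, x+y<2p, x−y<p | x+y+2a′+b′≤2p and x−y+2a′+b′≤p | x−p−1 |
| C₃ | x+y>2p, y<p, x−y<p | y+a′+b′≤p and x−y+2a′+b′≤p | x+y−2p−1 |

For odd p=2q+1, call [q,0] and [q−1,1] the *Weil weights*.

**Theorem 3.** *Let G=Sp₄. Then V is semisimple if and only if, up to interchanging λ and μ, μ is small for λ or one of the following holds:*

1. *p≥3 and λ, μ are Weil weights;*
2. *μ=ϖ₂ and λ∈{[p−1,0], [p−2,0], [0,p−2]};*
3. *p≥5, μ=ϖ₁ and λ∈{[0,p−1], [0,p−3], [p−2,1]}.*

*In these three cases V is MF.*

*Suppose μ is small for λ. If λ∈C₀, then V is MF if and only if χ(λ)χ(μ) is MF as a sum of Weyl characters. If λ∉C₀, then V is MF if and only if one of the following holds:*

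- *μ is fundamental, or λ is a Weil weight;*
- *k=0 and a′b′=0;*
- *λ∈C₁∪C₃ and k+b′≤1.*

### Previous work and what is new

These are Theorems 2.14, 4.2, 4.3, 5.4 and 5.6 of Gruber and Mancini [GM], with the rows of their tables merged. The MF classification for SL₃, and part of that for Sp₄, first appeared in [M]. I know of no other proofs. Arbitrary highest weights reduce to restricted ones digit by digit; see [G] and [GM, §3.1].

One correction is needed. Row 3 of the Sp₄ tables in [GM] lists the pair [0,p−1], ϖ₁ for every p. For p=3 this product is neither semisimple nor MF (§5.1).

The simplifications are the following.

- Theorem 1 rests, as in [GM], on a sign rule for character coefficients. We obtain the rule by reading off one coefficient, and we locate the factors by one inequality between affine roots. This replaces an Ext computation and two inductions.
- Non-semisimplicity is detected by a single complex (Lemma 5). We use no tilting modules, singular modules, Verlinde coefficients or translation principle for tensor products.
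- Gruber's theorem that all factors of a semisimple V are restricted is quoted in [GM]. For odd p we prove it in a few lines, in all types (Lemma 4).
- For Sp₄, one determinantal identity handles the products of a Weil module with a simple module from C₁. The fourteen MF rows for small pairs reduce to characteristic zero.

### Quoted results

We use Weyl's, Brauer's and Pieri's formulas, and the following facts from [J, Part II].

- **Linkage** (2.12, 6.13, 6.17). The composition factors of ∇(ν) have highest weights in W_p·ν. There are no extensions between simple modules with highest weights in one closed alcove.
- **Translation** (6.3, 7.11, 7.15). Let λ∈C be dominant and let ξ be a weight in the closure of C. Translation from λ to ξ is exact and sends χ(w·λ) to χ(w·ξ). It sends L(λ) to L(ξ) if ξ∈Ĉ, and to 0 otherwise. For each wall reflection τ, some such ξ has stabilizer {1,τ}.
- **Curtis and Steinberg** (3.15, 3.17). For restricted η, the module L(η) is simple over 𝔤=Lie G, and L(η+pκ)=L(η)⊗L(κ)^{[1]} for dominant κ.
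- **Good filtrations** (4.13, 4.16, 4.21). Ext^i(Δ(ξ),∇(η)⊗∇(η′)) vanishes for i>0. For i=0 its dimension is the coefficient of χ(ξ) in χ(η)χ(η′).

Like [GM], we also use the structure of the restricted Weyl modules in rank two ([J′]; see also [L] for p=3), stated in §§4–5. Finally we use Stembridge's characteristic zero classification [S, Theorem 1.1]:

**(S)** For nonzero weights, χ[a,b]χ[a′,b′] is MF for SL₃ iff aba′b′=0. It is MF for Sp₄ iff one weight is fundamental, or ab=a′b′=0, or b+b′≤1.

## 2. Proof of Theorem 1

The wall roots of C form a base of the affine root system. An affine root that is positive on C and has β>0 must involve a lower wall root. Hence Ĉ is the set where all lower wall roots are >0 and all upper ones are ≥0.

The case μ=0 is trivial, so let μ≠0. The orbit Wμ spans the weight space and sums to zero. Each upper wall therefore has φ(λ)>φ(λ+wμ)≥0 for some w. Thus λ∈C.

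Put D=Σ_{w∈W} ε(w)e^{w·0}. By linkage and Weyl's formula we can write D·ch L(λ)=Σ_{w∈W_p} g_w e^{w·λ}, a finite sum. Define the coherent family

$$F(\xi)=\sum_{w\in W_p}g_w\,e^{w\cdot\xi}.$$

By translation, F(ξ)=D·ch L(ξ) for ξ∈Ĉ, and F vanishes on the other weights in the closure of C.

Let τ be the reflection in a lower wall, and take such a weight ξ with stabilizer {1,τ}. The coefficient of e^{w·ξ} in F(ξ)=0 is g_w+g_{wτ}. So g_{wτ}=−g_w, and F(u·ξ)=ε(u)F(ξ) for all u∈W_C and all weights ξ.

Put E(ξ)=Σ_{u∈W_C} ε(u)e^{u·ξ}. Since E(λ)·ch L(μ) is alternating under W_C,

$$E(\lambda)\operatorname{ch}L(\mu)=\sum_\nu N_\nu E(\nu),\qquad N_\nu=\sum_{u\in W_C}\varepsilon(u)\dim L(\mu)_{\nu-u\cdot\lambda},\tag{1}$$

where ν runs over the weights on which all lower wall roots are positive. The linear map e^ξ↦F(ξ) commutes with multiplication by W-invariants, and it sends E(ξ) to |W_C|F(ξ). Applying it to (1) gives

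$$D\operatorname{ch}V=\sum_\nu N_\nu F(\nu).$$

Suppose N_ν≠0. Then ν=u·λ+δ with u∈W_C and δ in the convex hull of Wμ. Let φ be an upper wall. The affine root φ∘u equals φ plus a combination of lower wall roots. Its φ-coefficient is 1, so all its coefficients are nonnegative. Hence φ(u·λ)≥φ(λ), and so φ(ν)≥φ(λ+δ)≥0. Thus ν∈Ĉ.

It follows that ch V=Σ_{ν∈Ĉ} N_ν ch L(ν), and V is semisimple by linkage. By W-invariance of ch L(μ), the number N_ν equals the sum in the theorem. ∎

## 3. Tools for the classification

We begin with two well-known observations.

*If V is MF, it is semisimple.* By contravariant self-duality, every simple submodule L of V is also a quotient. If L occurs only once, the composite L→V→L is nonzero, so L splits off.

*If V is semisimple and one tensor factor has one-dimensional weight spaces, then V is MF.* Indeed, Hom_G(L(ν),V) embeds in

$$\operatorname{Hom}_G(L(\nu),\nabla(\lambda)\otimes L(\mu))=\operatorname{Hom}_{B^-}(L(\nu),\lambda\otimes L(\mu)),$$

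which embeds in L(μ)_{ν−λ} by evaluation at a highest weight vector.

The next statement is due to Gruber [G, Theorem A]. Our proof borrows the familiar device of moving between the K-types of a Harish-Chandra bimodule by the adjoint representation.

**Lemma 4.** *Let λ, μ be restricted and V semisimple. Then σ is restricted. If p≥3, every factor is restricted.*

*Proof.* The product v=v_λ⊗v_μ of highest weight vectors generates L(σ). Suppose j=(σ,α^∨)−p+1≥1 for a simple root α. Steinberg's theorem gives f_α^j v=0. But j≤(λ,α^∨)<p, so the component f_α^j v_λ⊗v_μ is nonzero. Hence σ is restricted.

Let p≥3. For restricted ξ and η, consider the G-module

$$H=\operatorname{Hom}_{\mathfrak g}(\mathfrak g\otimes L(\xi),L(\eta))=\operatorname{Hom}_{\mathfrak g}(L(\xi)\otimes L(\eta)^*,\mathfrak g^*).$$

By Curtis's theorem, L(ξ)⊗L(η)* is generated over 𝔤 by the product of a highest and a lowest weight vector. Evaluation there embeds H in 𝔤*, shifting all weights by a constant. So two weights of H are at distance at most 2|β|, where β is a long root.

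All weights of H are divisible by p, since 𝔤 acts trivially. A nonzero one would be at distance at least p|β| from its reflection in a suitable long root. So H has only the weight zero. Consequently

$$\operatorname{Hom}_G(\mathfrak g\otimes L(\xi),L(\eta+p\kappa))=(H\otimes L(p\kappa))^G=0\qquad(\kappa\ne0).$$

Let V′ be the sum of the restricted simple submodules of V. The map 𝔤⊗V′→V given by z⊗v↦(z⊗1)v is G-equivariant, so its image lies in V′. As V′ is also stable under the diagonal action, it is a 𝔤⊕𝔤-submodule. But V is simple over 𝔤⊕𝔤 and V′⊇L(σ). Hence V′=V. ∎

From now on G is SL₃ or Sp₄, and λ, μ are nonzero and restricted.

**The case p=2.** There are no regular weights, hence no small pairs. Lemma 4 leaves only {λ,μ}={ϖ₁,ϖ₂}. Then V has dimension 9 for SL₃ and 16 for Sp₄. It has the Steinberg module, of dimension 8 or 16, as a composition factor. So V is MF, as the theorems assert. *Henceforth p≥3.*

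### The resolution

For restricted ν, either ∇(ν) is simple, and we call ν *plain*, or ∇(ν)/L(ν)≅L(ν⁻) for a restricted weight ν⁻. The difference ν−ν⁻ is a positive multiple of a non-simple positive root. Iterating ν↦ν⁻ gives an exact sequence

$$0\to L(\nu)\to\nabla(\nu^{(0)})\to\nabla(\nu^{(1)})\to\dots\to\nabla(\nu^{(d(\nu))})\to0,\tag{2}$$

with ν^{(0)}=ν. Let c_l(ξ) be the coefficient of χ(ξ) in Σ_{i+j=l} χ(λ^{(i)})χ(μ^{(j)}).

**Lemma 5.** *Let V be semisimple.*

(a) *c₀(ν)−c₁(ν) ≤ [V:L(ν)] ≤ c₀(ν) for every dominant ν.*

(b) *If ν is a factor, then c_l(ν^{(l)})>0 for 0≤l≤d(ν). In particular, d(ν)≤d(λ)+d(μ).*

*Proof.* The tensor product of the resolutions (2) for λ and μ resolves V by modules acyclic for Hom(Δ(ξ),−). So Ext^•(Δ(ξ),V) is the cohomology of a complex whose l-th term has dimension c_l(ξ). Degree zero gives (a). By (2), Ext^l(Δ(ν^{(l)}),L(ν))≠0. Since L(ν) is a summand of V, this gives (b). ∎

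For regular weights, the last inequality is the good filtration dimension criterion of [GM, §3.2].

To find factors, we use monotonicity in characteristic zero, which follows by multiplying highest weight vectors in the domain ℂ[G/U×G/U]:

**(M)** If χ(ν′) occurs in χ(λ′)χ(μ′), then adding (λ′,μ′,ν′) to (λ,μ,ν) does not decrease the coefficient of χ(ν) in χ(λ)χ(μ).

Put A=a+a′, B=b+b′, r=min(a,a′) and s=min(b,b′). The *edge weights*

$$\sigma-i\alpha_1\ \ (0\le i\le r),\qquad \sigma-i\alpha_2\ \ (0\le i\le s)$$

have c₀>0 and c₁=0. So if V is semisimple, they are factors, and they are restricted by Lemma 4.

### Multiplicities for small pairs

Let μ be small for λ, and suppose μ is plain. By (1), V is MF if and only if all coefficients of E(λ)χ(μ) are 0 or ±1. For the lowest alcove C₀ we have W_C=W, so this says that χ(λ)χ(μ) is MF.

**Lemma 6.** *In this situation, suppose C has just one lower wall φ, whose root is conjugate to α_i. Put k=φ(λ)−1. Let λ̃ have i-th coordinate k and other coordinate N≫0. Then V is MF if and only if χ(λ̃)χ(μ) is MF.*

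*Proof.* Up to translation and W-conjugacy, E(λ)χ(μ) is (1−e^{−(k+1)α_i})χ(μ). For large N, the product Dχ(λ̃)χ(μ) is a signed sum of |W|/2 translated conjugates of this polynomial, with disjoint supports. ∎

## 4. Proof of Theorem 2

The non-plain restricted weights are those of the alcove C₁={[a,b] : a+b≥p−1, a,b≤p−2}. For these, [a,b]⁻=[a,b]−(a+b+2−p)ρ, which is plain. Smallness means A+B≤p−2 if a+b≤p−2, and max(a,b)+a′+b′≤p−1 otherwise.

Let V be semisimple. As in [GM], the edge weights give A+s≤p−1 and B+r≤p−1.

Suppose first that a+b≤p−2 and a′+b′≤p−2, and that μ is not small. All factors are plain by Lemma 5(b). Applied to σ, this gives A=p−1 up to duality. Then r≥1 and B≤p−3, and the factor σ−α₁=[p−3,B+1] is plain only if B=0. This is case 1. Conversely, in case 1 we have ch V=Σ_{i=0}^r χ[p−1−2i,i], a sum of distinct simple characters.

Otherwise we may assume a+b≥p−1. If a′≤a and b′≤b, the two inequalities say that μ is small. If not, then a′>a up to duality, and they give

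$$a+b=p-1,\qquad \mu=[a+j,0],\qquad 1\le j\le b-a .$$

For these pairs we use partitions ν of size 2p−2+j. We have λ=(p−1,b,0), and λ⁻=(p−2,b,1) if a>0. By Pieri's rule, c₀ and c₁ are the indicator functions of

$$\nu_1\ge p-1\ge\nu_2\ge b\ge\nu_3\ge0\qquad\text{and}\qquad \nu_1\ge p-2\ge\nu_2\ge b\ge\nu_3\ge1 .$$

If j≥2, then ν=(p−2+j,p−1,1)∈C₁ is a factor by Lemma 5(a). But ν⁻=(p−1,p−1,j) has c₁(ν⁻)=0, contradicting Lemma 5(b). So j=1, which is case 2.

Conversely, in case 2 we have 2b≥p+1, and ch V=Σ(c₀−c₁)(ν)χ(ν) equals

$$\chi(p,p-1,0)+\chi(p-1,p-1,1)+\sum_{i=b}^{p-2}\bigl(\chi(2p-1-i,i,0)-\chi(p-2,i,p+1-i)\bigr).$$

This is a sum of distinct simple characters.

Finally let μ be small for λ. Then V is semisimple by Theorem 1, and μ is plain because a′+b′≤p−2. If λ∈C₀, apply (S). If λ∈C₁, then ab≠0, and Lemma 6 and (S) show that V is MF iff a+b=p−1 or a′b′=0. ∎

## 5. Proof of Theorem 3

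Use coordinates in which ϖ₁=(1,1), ϖ₂=(1,0), α₁=(0,2) and α₂=(1,−1). Write ⟨m,n⟩ for the weight ν with ν+ρ=(m,n). Thus λ=⟨x,y⟩ and σ=⟨X,Y⟩, where X=A+B+2 and Y=A+1.

The non-plain restricted weights are as follows.

| ν=⟨m,n⟩ | ν⁻ | d(ν) |
|---|---|---|
| in C₁ | ⟨p−n,p−m⟩ | 1 |
| in C₂ | ⟨2p−m,n⟩ | 2 |
| in C₃ | ⟨2p−n,2p−m⟩ | 3 |
| m−n=p and p/2<n<p | ⟨2p−n,2p−m⟩ | 1 |

In particular,

$$\text{for } n<p,\quad \langle m,n\rangle \text{ is plain}\iff m\le p-n,\ \ m=p,\ \text{ or }\ m=p+\min(n,p-n).\tag{3}$$

Weights in C₁∪C₂ have 2≤n≤p−2, so they exist only for p≥5. For λ∈C₁ put t=x+y−p≥1, so that λ⁻=λ−tϖ₁. The number b+t=2x−p−1 is even, and it equals 2 exactly for the Weil weights.

### 5.1 The exceptional products are MF

In cases 2 and 3 both weights are plain. Brauer's formula gives the following constituents, each once, and all of them are plain.

| λ | μ | constituents of χ(λ)χ(μ) |
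|---|---|---|
| [p−1,0] | ϖ₂ | ⟨p+2,p⟩, ⟨p+1,p−1⟩ |
| [p−2,0] | ϖ₂ | ⟨p+1,p−1⟩, ⟨p,p−2⟩ |
| [0,p−2] | ϖ₂ | ⟨p+1,1⟩, ⟨p,2⟩, ⟨p−1,1⟩ |
| [0,p−1] | ϖ₁ | ⟨p+2,2⟩, ⟨p,2⟩, λ |
| [0,p−3] | ϖ₁ | ⟨p,2⟩, ⟨p−2,2⟩, λ |
| [p−2,1] | ϖ₁ | ⟨p+2,p⟩, ⟨p+2,p−2⟩, ⟨p,p−2⟩, λ |

For p=3 the fourth row is still a valid character identity, but ⟨5,2⟩ is not plain: ⟨5,2⟩⁻=λ. So [V:L(λ)]=2>c₀(λ), and V is neither MF nor semisimple. In dimensions, 10·5=25+10+10+5. This is the correction announced in §1.

For case 1, put θ_n=z^n−z^{−n} and f∧g=f(z₁)g(z₂)−g(z₁)f(z₂). The Weyl numerator of χ⟨m,n⟩ is θ_m∧θ_n. For λ∈Ĉ₁, the numerator of ch L(λ) is θ_x∧θ_y+θ_{p−x}∧θ_{p−y}.

Let ω=Σ_{|i|,|j|≤q} z₁^i z₂^j. Multiplying a wedge by ω replaces each θ_n by

$$\Theta_n=\sum_{|i|\le q}\theta_{n+i}=\sum_{|n-p/2|<m<n+p/2}\theta_m .$$

So ω itself has numerator Θ₂∧Θ₁=(θ_{q+2}+θ_{q−1})∧(θ_{q+1}+θ_q). This says that

$$\omega=\operatorname{ch}L\langle q+2,q+1\rangle+\operatorname{ch}L\langle q+2,q\rangle ,$$

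the sum of the two Weil characters. Both Weil modules therefore have one-dimensional weight spaces, a result of Suprunenko and Zalesskii. Their weights lie in different cosets of the root lattice. Moreover, for λ∈Ĉ₁,

$$\omega\operatorname{ch}L(\lambda)\quad\text{has numerator}\quad\Theta_x\wedge\Theta_y+\Theta_{p-x}\wedge\Theta_{p-y}.\tag{4}$$

Let λ be a Weil weight, and put P=θ₂+…+θ_{p−2}. Then Θ_{p−x}=P and Θ_x=P+θ_{p−1}+θ_p+θ_{p+1}. Also Θ_q=θ₁+P+θ_{p−1} and Θ_{q+1}=Θ_q+θ_p. So (4) equals

$$\Theta_x\wedge\theta_1+\theta_{p+1}\wedge\theta_{p-1}+Z+\sum_{n=2}^{p-2}\bigl(\theta_{p+1}\wedge\theta_n-\theta_{p-1}\wedge\theta_n+\theta_{p-n}\wedge\theta_1\bigr),$$

where Z=θ_p∧θ_{p−1} if y=q, and Z=θ_{p+1}∧θ_p if y=q+1. The n-th bracket is the numerator of ch L⟨p+1,n⟩, with ⟨p+1,n⟩∈C₂. The remaining terms belong to distinct plain weights. Hence V is MF in case 1.

### 5.2 There are no other semisimple products

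Let V be semisimple. The edge weights are restricted, so

$$A+s\le p-1,\qquad B+2r\le p-1.\tag{5}$$

We record one consequence.

**(†)** If Y=p, r≥2 and B≥2, then 3≤X−Y≤p−4, so the factor σ−α₁=⟨X,p−2⟩ lies in C₃.

Applying (M) to χ(ϖ₁)χ(ϖ₂), χ(ϖ₂)², χ(ϖ₁)χ(2ϖ₂) and χ(ϖ₁)², we find that c₀(σ−γ)>0 for

$$\gamma=(1,1)\ \text{ if } ab'+a'b>0;\qquad \gamma=(2,0)\ \text{ if } s\ge1 \text{ or } (a\ge1,\ b'\ge2);\qquad \gamma=(2,2)\ \text{ if } r\ge1.\tag{6}$$

Likewise c₀(σ−(1,3))>0 if a,b≥1 and a′≥2, because (1,3)=α₁+(1,1).

Up to interchanging λ and μ, there are four cases.

**Case I: λ is not plain and x>p.** Here a≥1, b≥2 and a+b≥p−1. By (5), 2r≤a, so r=a′ and x−y+2a′+b′≤p. It follows that λ∈C₂∪C₃. It also follows that 2a′+b′≤p−3, so μ is plain.

If λ∈C₃, then a+b≥p, so (5) gives s<b. Thus s=b′ and y+a′+b′≤p. So μ is small.

If λ∈C₂, then no factor lies in C₃, by Lemma 5(b). Suppose X+Y>2p. Since σ∉C₃, either Y=p or X−Y=p. If Y=p, then r=p−y≥2, and (†) gives a contradiction. If X−Y=p, then a′=0 and s≥1, and the factor σ−α₂=⟨X−1,y+1⟩ lies in C₃. Hence X+Y≤2p, and μ is small.

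**Case II: λ∈C₁ and μ is plain.** Suppose μ is not small, so X=p+i with i≥1. No factor lies in C₂∪C₃, so

$$\text{every factor }\langle p+j,n\rangle\text{ with } j\ge1\text{ has } n\in\{j,\,p-j,\,p\}.\tag{7}$$

Suppose a′≥1. Then r≥1, and Y, Y−2, …, Y−2r all lie in {i,p−i,p}. Since i and p−i have opposite parity, r=1 and Y=p. Now a′=p−y≥2, so a=1 and λ=[1,p−4]. By (5), μ=[p−2,0]. Thus i=p−3, and Y−2∈{i,p−i} forces p=5. The weight σ−(1,3)=⟨6,2⟩ has c₀>0. It has c₁=0, because χ(λ⁻)χ(μ)=χ⟨6,4⟩+χ⟨5,3⟩. So it is a factor, contradicting (7).

Suppose a′=0. Then b′≥2 and Y=y∈{i,p−i}, so 2≤i≤p−2. If t≥2, then σ−(1,1) and σ−(2,0) are not ≤λ⁻+μ. They then have c₁=0, and are factors by (6). Each of the following possibilities contradicts (7).

- If y=p−i, then b′=p−t. So (5) gives b<t, and t≥2 by parity. Take the factor σ−(1,1).
- If y=i and b≥1, take the factor σ−α₂.
- If y=i and b=0, then t≥2 and i≥3. Take the factor σ−(2,0).

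**Case III: λ,μ∈C₁.** No factor lies in C₃. Define t′ for μ as t was defined for λ.

We first show that one of the weights is a Weil weight. We may assume a′≤a, so that (5) gives b+t′≤2. If neither weight is Weil, then b+t≥4 and b′+t′≥4, so t≥3 and b′≥2. Hence X+Y=2p+t+t′−3>2p. As r≥1, we have X−Y<p, so σ∉C₃ forces Y=p. Then r=p−y≥2, and (†) gives a contradiction.

Now rename the weights so that μ is Weil. Then V is MF, since L(μ) has one-dimensional weight spaces. Let e(m,n) be the coefficient of χ⟨m,n⟩ in ω·ch L(λ). The character ch V consists of the terms with m+n of one fixed parity. For that parity:

- e vanishes on C₃, because no factor lies in C₃;
- e(p+1,n)+e(p−1,n)=[V:L⟨p−1,n⟩]≤1 for 2≤n≤p−2.

Suppose λ is not Weil, so that j=x−q−1 satisfies 2≤j<q. Then

$$\Theta_x=\theta_{j+1}+\dots+\theta_{p+j},\qquad\Theta_{p-x}=\theta_{j+1}+\dots+\theta_{p-j-1}.$$

The sum Θ_y contains θ_j,…,θ_{p−j} but not θ_{p+j}. From (4) we read off:

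- e(p+1,j)=e(p−1,j)=1;
- if Θ_y contains θ_{p−1}, then e(p+j,p−1)=1, and ⟨p+j,p−1⟩∈C₃;
- if it does not, then e(p+1,p−j)=e(p−1,p−j)=1.

The first line excludes the parity of j, and the other two exclude the parity of j+1. So λ is also Weil, and we are in case 1.

**Case IV: λ and μ are plain.** By Lemma 5, every constituent of χ(λ)χ(μ) is a factor and is plain. Suppose μ is not small, so X+Y>p. Since σ is plain, X≥p.

We use the following consequence of (3). If ⟨m,n⟩ and ⟨m−2,n⟩ are both plain, with n<p<m+n, then ⟨m,n⟩ belongs to

$$T=\{\langle p,1\rangle,\ \langle p+1,1\rangle,\ \langle p,2\rangle,\ \langle p+2,2\rangle,\ \langle p+2,p-2\rangle\}.$$

For p=3 only ⟨p+1,1⟩ can occur. For p≥5, (3) also shows that

$$\langle p-1,2\rangle,\ \langle p-1,3\rangle,\ \langle p-1,p-3\rangle,\ \langle p+1,3\rangle,\ \langle p+1,p-3\rangle,\ \langle p+2,4\rangle\quad\text{are not plain.}\tag{8}$$

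*(a) s≥1.* By (5) and (6), σ∈T. If A≥1, then σ−(1,1) and σ−α₂ are both plain, which (8) excludes. So Y=1. Applying (8) to the edge weights gives σ=⟨p+1,1⟩ and s=1. The pair is {[0,p−2], ϖ₂}.

*(b) r=s=0.* Say λ=[a,0] and μ=[0,b′]. The weight σ−(1,1) is plain.

If b′=1, then X≥p gives a≥p−3, and (8) excludes a=p−3. So we are in case 2.

If b′≥2, then Y<p, because ⟨p+b′,p−1⟩ is not plain. So σ∈T by (6), and Y≥2. By (8), σ is ⟨p,2⟩ or ⟨p+2,2⟩. Thus p≥5, λ=ϖ₁ and b′∈{p−3,p−1}, as in case 3.

*(c) r≥1 and s=0.* Here Y≥3, and σ−α₁∈T by (6). If p=3, this gives λ=μ=ϖ₁, which is case 1.

If p≥5, then (8) leaves σ∈{⟨p,3⟩, ⟨p,4⟩, ⟨p+2,p⟩}. For the first two, σ−(1,1) is not plain, so B=0. Then p=5 and σ=[3,0], so one of the weights is [2,0]∈C₁, a contradiction.

Hence σ=[p−1,1], say λ=[a,1] and μ=[a′,0]. Since σ−(1,3)=⟨p+1,p−3⟩ is not plain, a′=1. This is case 3.

Together with Theorem 1 and §5.1, this proves the classification of semisimple products.

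### 5.3 Multiplicities for small pairs

Let μ be small for λ. The table in §1 gives 2a′+b′≤p−3, using x≥q+2 in C₁ and x−y≥3 in C₂∪C₃. So μ is plain, and the case λ∈C₀ was settled in §3.

The alcoves C₂ and C₃ each have one lower wall, namely x=p and x+y=2p. Lemma 6 applies with λ̃=[k,N] and λ̃=[N,k] respectively, and (S) gives the stated conditions.

Let λ∈C₁. Then

$$E(\lambda)=e^\lambda\,(1-e^{-(b+1)(1,-1)})(1-e^{-t(1,1)}).$$

The reflection in α₁ exchanges (1,−1) and (1,1) and fixes χ(μ). So the MF property is unchanged when b+1 and t are exchanged, that is, when λ is replaced by ⟨x,p−y⟩. This replacement also preserves k, smallness and the set of Weil weights. We may therefore assume y>p/2. Then t>b+1, k=b and a≥2.

If λ is Weil, then V is MF, since L(λ) has one-dimensional weight spaces. Otherwise t≥3, and we claim that V is MF iff χ(λ)χ(μ) is MF. By (S), the claim gives the stated conditions.

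If χ(λ)χ(μ) is MF, so is V, by Lemma 5(a). If it is not, then by (S) the pair {λ,μ} dominates, coordinate by coordinate, one of

$$\{[1,1],[1,1]\},\qquad\{[1,1],[0,2]\},\qquad\{[1,2],[2,0]\}.$$

By Brauer's formula, these three products contain χ[1,2], χ[1,1] and χ[1,2] respectively with multiplicity two. By (M), some ν≥σ−2ϖ₁ has c₀(ν)≥2. Since t≥3, this ν is not ≤λ⁻+μ=σ−tϖ₁, so c₁(ν)=0. Lemma 5(a) gives [V:L(ν)]≥2. This proves the claim, and Theorem 3. ∎
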